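\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\ch}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title[Unimodality of solid partitions in a box]{Ordered lattice paths and the unimodality\\ of solid partitions in a box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A17, 05A20, 06A07, 06D05, 60C05}
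\keywords{solid partition, product of chains, order ideal, unimodality, log-concavity, Gaussian polynomial, saddle point, strong approximation}

\begin{abstract}
The lattice of order ideals of a product of two or three chains is rank-unimodal. For four chains, that is, for solid partitions in a box, the question is open. We prove rank-unimodality for all sufficiently large boxes with at most two long sides. More generally, for every poset $P$ with $r$ elements, the lattice $J(P\times\ch m\times\ch n)$ is rank-unimodal whenever $m\le n$, $rm\ge5$ and $n\ge Cr^{802}$, where $C$ is absolute. The outer ranks are handled by an expansion in Gaussian polynomials. For the inner ranks we prove strict log-concavity by a saddle-point analysis of ordered Bernoulli paths. We also show that the threshold has to grow at least like a power of $r$.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]_q=1+q+\dots+q^{n-1}$. The Gaussian polynomial
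\[
\qbin{m+n}{m}=\frac{[n+1]_q[n+2]_q\cdots[n+m]_q}{[1]_q[2]_q\cdots[m]_q}
\]
counts the partitions inside an $m\times n$ rectangle by size, and Sylvester \cite{Sy} proved that its coefficients are unimodal. Let $\ch n$ be the chain with $n$ elements, and let $J(Q)$ be the lattice of order ideals of a finite poset $Q$, ranked by cardinality. In this language, Sylvester's theorem says that $J(\ch m\times\ch n)$ is rank-unimodal. The same holds for three chains, whose ideals are the plane partitions in a box; see Stanley \cite{StLie} and Proctor \cite{Pr}. This leaves the following problem.

\begin{problem}\label{prob:main}
Let $d\ge4$. For which $n_1,\dots,n_d$ is $J(\ch n_1\times\dots\times\ch n_d)$ rank-unimodal? In particular, is the number of solid partitions of $k$ inside a given four-dimensional box a unimodal function of $k$?
\end{problem}

For $d\le3$ the rank generating function is a product, and up to normalisation it is a character of $\mathfrak{sl}_2$. No such description is known for $d\ge4$. The closest earlier work that we know of is due to Early \cite{Ea}. He gave a combinatorial proof for $J(\ch2\times\ch m\times\ch n)$, together with a method for more or longer chains whose reach depends on the available computing power. We know of no earlier result that covers a family with $d\ge4$ non-trivial chains in which two lengths grow independently.

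We answer Problem~\ref{prob:main} for all large boxes with at most two long sides. If $2\le n_1\le\dots\le n_d$, then the lattice is rank-unimodal as soon as
\begin{equation}\label{eq:intro}
n_d\ge C_1(n_1n_2\cdots n_{d-2})^{802},
\end{equation}
where $C_1$ is an absolute constant (Corollary~\ref{cor:chains}). Nothing further is assumed about $n_{d-1}$. Thus, for fixed $a$ and $b$, solid partitions in an $a\times b\times m\times n$ box are unimodal for all but finitely many pairs $(m,n)$. In fact the product of the $d-2$ short chains may be replaced by an arbitrary poset $P$ (Theorem~\ref{thm:main}). We do not solve Problem~\ref{prob:main} in full: boxes with three long sides, such as the cube, remain open.

The outer ranks are treated in Section~\ref{sec:outer}, where the problem is reduced to the positivity of one Fourier integral. Section~\ref{sec:one} estimates this integral when one chain is much longer than everything else. In Section~\ref{sec:two}, the main part of the paper, we encode an ideal of $P\times\ch m\times\ch n$ by independent Bernoulli paths conditioned to be ordered according to $P$. This is a rare event, but it involves only the endpoints and the differences of the paths, whereas the rank depends on their sum. For Gaussian paths the two would be independent, and we show that enough of this independence survives. Section~\ref{sec:lower} gives a lower bound for the threshold.

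Exponential tilting was used to prove log-concavity by Odlyzko and Richmond \cite{OR}, and to estimate differences of Gaussian coefficients by Melczer, Panova and Pemantle \cite{MPP}. For a single path we use the two-parameter Bernoulli model, with the centring employed by Mirzavaziri and Yaqubi \cite[Section 5]{MY}. Combining monotonicity with strong approximation is a standard device for line ensembles \cite{CH,CD}. Passing from a central to a local limit theorem by conditioning goes back at least to Dobrushin and Tirozzi \cite{DT}.

The letters $c$ and $C$ stand for positive constants that may change from line to line. They are absolute unless we say otherwise, and $x\asymp y$ means $cy\le x\le Cy$.

\section{The outer coefficients, and a reduction}\label{sec:outer}

Let $Q$ be a poset with $N$ elements, let $D=Nn$, and put
\[
F(q)=\sum_{I\in J(Q\times\ch n)}q^{|I|}=\sum_{k=0}^{D}a_kq^k,\qquad \kappa=\min\Bigl(\frac{Nn}{4},\frac{n^2}{8}\Bigr).
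\]
All $a_k$ are positive, and replacing $Q$ by its dual $Q^*$ reverses their order. The ideals of $Q\times\ch n$ correspond to the order-reversing maps $Q\to\{0,\dots,n\}$. Fix a natural labelling of $Q$. By the theory of $P$-partitions \cite[Section 3.15]{EC},
\begin{equation}\label{eq:ppart}
F(q)=\sum_{w}q^{\maj w}\qbin{N+n-\des w}{N}.
\end{equation}
Here $w$ runs over the linear extensions of $Q$ with at most $n$ descents, $\des w$ is the number of descents, and $\maj w$ is the sum of their positions.

\begin{proposition}\label{prop:outer}
We have $a_{k-1}\le a_k$ for $1\le k\le\kappa$.
\end{proposition}

\begin{proof}
By Sylvester's theorem, the term of \eqref{eq:ppart} indexed by $w$ is symmetric and unimodal with centre $\maj w+N(n-\des w)/2$. If $\des w\le n/2$, the centre is at least $Nn/4$. Otherwise it is at least $\maj w\ge(\des w)^2/2\ge n^2/8$. So every term has weakly increasing coefficients up to degree $\kappa$.
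\end{proof}

For $0<k<D$ and $0<q\le1$, define
\begin{equation}\label{eq:I}
\phi(t)=e^{-\ii kt}\frac{F(qe^{\ii t})}{F(q)},\qquad \cI=\int_{-\pi}^{\pi}(1-\cos t)\,\phi(t)\,dt .
\end{equation}

\begin{lemma}[reduction]\label{lem:reduction}
\leavevmode
\begin{enumerate}
\item[(i)] If $\cI>0$ for some $q$, then $a_k^2>a_{k-1}a_{k+1}$.
\item[(ii)] If $a_k^2>a_{k-1}a_{k+1}$ for $\kappa<k\le D/2$, both for $Q$ and for $Q^*$, then $F$ is unimodal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\cI=\pi q^k(2a_k-q^{-1}a_{k-1}-qa_{k+1})/F(q)$, and $q^{-1}a_{k-1}+qa_{k+1}\ge2\sqrt{a_{k-1}a_{k+1}}$.

(ii) By Proposition~\ref{prop:outer} and duality, the ratio $a_k/a_{k-1}$ is at least $1$ for $k\le\lfloor\kappa\rfloor$ and at most $1$ for $k>D-\lfloor\kappa\rfloor$. By hypothesis it decreases on the range in between.
\end{proof}

\section{One long chain: unimodality for $n\ge C_0|Q|^2$}\label{sec:one}

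\begin{theorem}\label{thm:one}
There is an absolute constant $C_0$ with the following property. If $Q$ has $N\ge5$ elements and $n\ge C_0N^2$, then $a_k^2>a_{k-1}a_{k+1}$ for $\kappa<k<D-\kappa$, and $J(Q\times\ch n)$ is rank-unimodal.
\end{theorem}

Let $f_N$ be the density of a sum of $N$ independent uniform variables on $[0,1]$.

\begin{lemma}\label{lem:spline}
Let $N\ge5$, $0<x\le N/2$ and $\beta=f_N'(x)/f_N(x)$. Then $\beta\ge0$, and the function $g(y)=e^{-\beta y}f_N(y)$ satisfies $g''(x)<0$.
\end{lemma}

\begin{proof}
The function $f_N$ is symmetric about $N/2$, and $f_N'(y)=f_{N-1}(y)-f_{N-1}(y-1)$. By induction from $N=2$, it follows that $f_N'>0$ on $(0,N/2)$. Since $g'(x)=0$, we have $g''(x)=g(x)(\log f_N)''(x)$.

By Brunn's theorem on parallel sections, applied to the cube, $f_N^{1/(N-1)}$ is concave on $[0,N]$. Hence $(\log f_N)''(x)\le-\beta^2/(N-1)$, which is negative if $x<N/2$. For $x=N/2$ we have $\beta=0$ and $f_N''(x)=2f_{N-2}(N/2)-2f_{N-2}(N/2-1)<0$.
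\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For $n\ge2N$ we have $\kappa=D/4$. If the theorem is false, then by Lemma~\ref{lem:reduction} and duality there is a sequence of triples $(Q,n,k)$ with $N\ge5$, $n/N^2\to\infty$ and $D/4<k\le D/2$, such that $\cI\le0$ for every $q$. We may assume that either $N\to\infty$ or $N$ is constant. We shall take $q=e^{-\beta/n}$ with $\beta\ge0$ bounded along the sequence. Constants in this proof may depend on the sequence.

Put $\nu=n+1-\des w\asymp n$. Expanding a complete symmetric function in power sums gives
\[
\qbin{N+\nu-1}{N}=\frac1{N!}\sum_{\gamma\in\mathfrak S_N}\ \prod_{z}[\nu]_{q^{|z|}},
\]
where $z$ runs over the cycles of $\gamma$. By \eqref{eq:ppart}, $\phi$ is therefore a convex combination of the functions
\[
\phi_{w,\gamma}(t)=e^{\ii t(\maj w-k)}\prod_z\psi_{|z|}(t),\qquad \psi_l(t)=\frac{[\nu]_{(qe^{\ii t})^l}}{[\nu]_{q^l}} .
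\]
Say that $\gamma$ has \emph{length} $j$ if it has $N-j$ cycles. Such a permutation is a product of $j$ transpositions. Hence it has at least $N-2j$ fixed points, and there are at most $N^{2j}$ permutations of length $j$. The weight of $(w,\gamma)$ is at most $[\nu]_q^{-j}\le(C/n)^j$ times that of $(w,\mathrm{id})$. So the terms of length $j$ have total weight at most $\varepsilon^j$, where $\varepsilon=CN^2/n\to0$.

The factor $\psi_1$ is the characteristic function of a variable $U$ on $\{0,\dots,\nu-1\}$ whose point masses are monotone and of order $1/n$. Summation by parts gives $|\psi_1(t)|\le C/(n|t|)$ for $|t|\le\pi$. The law of $U$ is at least $c$ times the uniform law, so also $|\psi_1(t)|\le1-c\min(1,n^2t^2)$. Together these give
\begin{equation}\label{eq:psi}
|\psi_1(t)|\le(1+cn^2t^2)^{-1/2}\qquad(|t|\le\pi).
\end{equation}

\emph{Case 1: $N\to\infty$.} Choose $\beta\in[0,4]$ so that the probability density proportional to $e^{-\beta y}$ on $[0,1]$ has mean $k/D$. We may assume that its variance tends to some $s>0$. Put $\sigma=n\sqrt N$. We have $\E U=k/N+O(N)$, so that $\maj w+N\E U-k=O(N^2)=o(\sigma)$. By the central limit theorem, $\phi_{w,\mathrm{id}}(u/\sigma)\to e^{-su^2/2}$ for each $u$, uniformly in $w$. By \eqref{eq:psi}, these functions are bounded by $(1+cu^2)^{-2}$ for $|u|\le\pi\sigma$. The terms of length $0$ therefore contribute $\frac12\int_{\mathbb R}u^2e^{-su^2/2}\,du+o(1)$ to $\sigma^3\cI$.

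If $1\le j\le N/4$, there are at least $N/2$ fixed points, and \eqref{eq:psi} gives $\int_{-\pi}^\pi t^2|\phi_{w,\gamma}|\,dt\le C\sigma^{-3}$. These terms contribute $O(\varepsilon)$. The remaining terms contribute
\[
O(\sigma^3\varepsilon^{N/4})=O(N^{15/2}\varepsilon^{N/4-3})=o(1).
\]
Thus $\cI>0$ eventually, a contradiction.

\emph{Case 2: $N$ is constant.} We may assume that $k/n\to x\in[N/4,N/2]$. Take $\beta$ and $g$ from Lemma~\ref{lem:spline}, and normalise $g$ to be a probability density with characteristic function $\hat g$. Then $\phi_{w,\mathrm{id}}(u/n)\to e^{-\ii ux}\hat g(u)$. By \eqref{eq:psi} and dominated convergence, the contribution of length $0$ to $n^3\cI$ tends to
\[
\frac12\int_{\mathbb R}u^2e^{-\ii ux}\hat g(u)\,du=-\pi g''(x)>0 .
\]
By Parseval's identity, $\int_{-\pi}^\pi|\psi_l|^2\,dt\le C/n$ for $l\le N$. So the modulus of a product of two factors has integral $O(1/n)$. It follows that $\int_{-\pi}^\pi t^2|\phi_{w,\gamma}|\,dt$ is
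\begin{itemize}
\item $O(n^{-3}\log n)$ if $j=1$, using three fixed points;
\item $O(n^{-2})$ if $j=2$, using one fixed point and two other cycles;
\item $O(n^{-1})$ if $j=3$, using two cycles;
\item $O(1)$ if $j\ge4$.
\end{itemize}
Length $j$ has weight $O(n^{-j})$, so these terms contribute $o(1)$ to $n^3\cI$. This is again a contradiction.
\end{proof}

\section{Two long chains: unimodality for $n\ge C_1|P|^{802}$}\label{sec:two}

In this section $P$ is a poset with $r$ elements and $Q=P\times\ch m$, so that $N=rm$ and $D=rmn$. When $m$ and $n$ are comparable, the centres of the terms in \eqref{eq:ppart} can be far apart, and the argument of Section~\ref{sec:one} breaks down.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_1$ with the following property. Let $P$ be any poset with $r$ elements, and suppose that $m\le n$, $rm\ge5$ and $n\ge C_1r^{802}$. Then $J(P\times\ch m\times\ch n)$ is rank-unimodal. Moreover, $a_k^2>a_{k-1}a_{k+1}$ for $\kappa<k<D-\kappa$.
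\end{theorem}

Taking $P=\ch n_1\times\dots\times\ch n_{d-2}$, we obtain our result on Problem~\ref{prob:main}.

\begin{corollary}\label{cor:chains}
Let $d\ge4$ and $2\le n_1\le\dots\le n_d$. If \eqref{eq:intro} holds, then $J(\ch n_1\times\dots\times\ch n_d)$ is rank-unimodal.
\end{corollary}

The exponent $802$ reflects convenient choices of parameters. We shall prove that there is an absolute constant $m_0\ge C_0$ such that $\cI>0$, for a suitable $q$, whenever
\begin{equation}\label{eq:range}
m\ge m_0r^{400},\qquad m\le n\le m^3,\qquad mn/8<k\le D/2 .
\end{equation}
Until Section~\ref{sec:proof} we assume \eqref{eq:range}, with $m_0$ large enough. Put
\[
T=m+n,\qquad M=m^{1/400},\qquad t_0=\frac{M^{18}}{T\sqrt m}.
\]
Then $r\le M$, and $T$ is bounded by a fixed power of $M$.

\subsection{Ordered Bernoulli paths}
For $\alpha\in\mathbb R$ and $\theta\ge0$, let
\[
p_j=\frac1{1+e^{\theta j-\alpha}},\qquad v_j=p_j(1-p_j)\qquad(1\le j\le T).
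\]

\begin{lemma}[saddle point]\label{lem:saddle}
There are $\alpha\in\mathbb R$ and $0\le\theta\le32M/T$ such that
\[
\sum_jp_j=m,\qquad \sum_jjp_j=\binom{m+1}2+\frac kr .
\]
For these values, $p_j\asymp m/T$ and $1-p_j\asymp1$ on some interval $(s,s+\ell]$ of $\ell=\lfloor T/M^2\rfloor$ consecutive indices.
\end{lemma}

\begin{proof}
The first equation determines $\alpha$ as a continuous function of $\theta$. Let $\tau(\theta)=\sum_jjp_j-\binom{m+1}2$, so that $\tau(0)=mn/2\ge k/r$. Every sequence $B\in\{0,1\}^T$ with sum $S$ satisfies
\[
\sum_jjB_j-\binom{S+1}2=\sum_{i<j}(1-B_i)B_j .
\]
Take expectations with independent $B_j$ of means $p_j$. Since $(1-p_i)p_j\le e^{-\theta(j-i)}p_i$, we obtain
\[
\tau(\theta)=\frac12\sum_jv_j+\sum_{i<j}(1-p_i)p_j\le\frac m2+\frac m\theta\qquad(\theta>0).
\]
As $k/r>mn/(8r)\ge m$, the equation $\tau(\theta)=k/r$ has a solution, and this solution satisfies $\theta\le16r/n\le32M/T$.

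The $p_j$ are weakly decreasing with average $m/T\le\frac12$, so $p_{j_0}\ge m/T\ge p_{j_0+1}$ for some $j_0$. Choose an interval of $\ell$ indices containing $j_0$ and $j_0+1$. On it, $\log(p_j/(1-p_j))$ varies by at most $\theta\ell\le1$.
\end{proof}

Fix these parameters, let $q=e^{-\theta}$, and put
\[
\bar\jmath=\frac{\sum_jjv_j}{\sum_jv_j},\qquad \sigma^2=r\sum_jv_j(j-\bar\jmath)^2 .
\]
By Lemma~\ref{lem:saddle} we have $c\,m\ell^3/T\le\sigma^2\le rmT^2$, and therefore
\begin{equation}\label{eq:sigma}
cM^{15}\le\sigma t_0\le M^{37/2}.
\end{equation}

Let $B_{x,j}$, for $x\in P$ and $1\le j\le T$, be independent Bernoulli variables with means $p_j$. Define
\[
S_x(i)=\sum_{j\le i}B_{x,j}\quad(0\le i\le T),\qquad R=\sum_{x,j}jB_{x,j}-r\binom{m+1}2 ,
\]
so that $\E R=k$. Fix an order-preserving bijection $\omega\colon P\to\{1,\dots,r\}$. For an integer $h\ge0$, let $\cE_h$ be the event that
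\begin{equation}\label{eq:event}
\begin{aligned}
|S_x(T)-m|&\le h&&\text{for all }x\in P,\\
S_x(i)+h\omega(x)&\le S_y(i)+h\omega(y)&&\text{for all }x<y\text{ in }P\text{ and all }i.
\end{aligned}
\end{equation}
These events increase with $h$.

A path with up-steps at $j_1<\dots<j_m$ encodes the partition with parts $j_1-1,\dots,j_m-m$ inside the $m\times n$ rectangle. One path lies weakly below another exactly when its partition contains that of the other. Hence the outcomes in $\cE_0$ correspond to the ideals of $P\times\ch m\times\ch n$. The size of the ideal is $R$, and its probability is proportional to $q^R$. Consequently
\begin{equation}\label{eq:phi}
\phi(t)=\E\bigl[e^{\ii t(R-k)}\bigm|\cE_0\bigr].
\end{equation}

\begin{lemma}[cost of ordering]\label{lem:cost}
We have $\Pr(\cE_0)\ge\exp(-M^{5/2})$.
\end{lemma}

\begin{proof}
If the mean of a sum of independent Bernoulli variables is an integer, then it is a mode \cite{Da}. So $\Pr(S_x(T)=m)\ge1/(T+1)$. Given that all $r$ paths end at $m$, the probability of $\cE_0$ is $F(q)/\qbin Tm^{\,r}$. This can only decrease if $P$ is extended to a chain. For a chain, MacMahon's formula for boxed plane partitions \cite[Section 7.21]{EC} shows that it equals
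\[
\prod_{i=0}^{r-1}\prod_{j=1}^m\frac{[n+i+j]_q}{[n+j]_q}\cdot\frac{[j]_q}{[i+j]_q}\ \ge\ \prod_{i=0}^{r-1}\prod_{j=1}^m\frac j{i+j}\ \ge\ (m+1)^{-\binom r2},
\]
where we used $q\le1$. Thus $\Pr(\cE_0)\ge(T+1)^{-r^2}$, and $r^2\log(T+1)\le M^{5/2}$.
\end{proof}

\subsection{The major arc}
Put
\[
\Sigma=\sum_{x\in P}\sum_{i=1}^{T-1}S_x(i),\qquad Y=\E\Sigma-\Sigma .
\]
Summation by parts gives $R-k=Y+T\sum_x(S_x(T)-m)$. Hence $R-k$ may be replaced by $Y$ in \eqref{eq:phi}. We first show that relaxing the constraints has little effect on $Y$.

\begin{lemma}[relaxation]\label{lem:relax}
For all integers $h\ge0$ and all real $t$,
\[
\bigl|\E[e^{\ii tY}\mid\cE_h]-\phi(t)\bigr|\le2|t|hr^2T .
\]
\end{lemma}

\begin{proof}
Call a family of integer paths $(\tilde S_x)_{x\in P}$ with steps in $\{0,1\}$ \emph{ordered} if $\tilde S_x\le\tilde S_y$ whenever $x<y$. Write $\tilde\Sigma=\sum_x\sum_{i=1}^{T-1}\tilde S_x(i)$. For feasible boundary values $\xi$ at times $0$ and $T$, let $\mu_\xi$ be the law on ordered families with these boundary values that is proportional to $e^{\theta\tilde\Sigma}$.

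Ordered families form a distributive lattice under pointwise minimum and maximum. If $\xi\le\xi'$, then
\[
\mu_\xi(f)\,\mu_{\xi'}(g)\le\mu_\xi(f\wedge g)\,\mu_{\xi'}(f\vee g)\qquad\text{for all }f,g,
\]
with equality whenever the left-hand side is non-zero. By Holley's inequality \cite{Ho}, this implies that $\mu_{\xi'}$ stochastically dominates $\mu_\xi$. (The version for measures that may vanish follows from the four functions theorem \cite{AD}.)

Condition on $\cE_h$ and on all the values $S_x(T)$, and put $\tilde S_x=S_x+h\omega(x)$. This family has law $\mu_\xi$ for some $\xi$ with $\xi_0\le\xi\le\xi_0+h(r+1)$. Here $\xi_0$ is $0$ at time $0$ and $m$ at time $T$. Let $\Sigma_0$ have the law of $\Sigma$ given $\cE_0$. Then $\tilde\Sigma$ lies stochastically between $\Sigma_0$ and $\Sigma_0+2hr^2T$, so the quantile coupling satisfies $0\le\tilde\Sigma-\Sigma_0\le2hr^2T$. Since $0\le\tilde\Sigma-\Sigma\le hr^2T$, we get $|\Sigma-\Sigma_0|\le2hr^2T$. Averaging over the endpoints proves the lemma.
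\end{proof}

Next we need Sakhanenko's strong approximation theorem \cite{Sa} (see also \cite[Theorem 1]{Za}), in the following special case. Independent centred variables $\zeta_1,\dots,\zeta_T$ with $|\zeta_j|\le1$ can be coupled with independent centred normal variables $\eta_1,\dots,\eta_T$ of the same variances so that
\begin{equation}\label{eq:sakh}
\E\exp\Bigl(c\max_{i\le T}\Bigl|\sum_{j\le i}(\zeta_j-\eta_j)\Bigr|\Bigr)\le1+T ,
\end{equation}
where $c>0$ is absolute.

\begin{lemma}[major arc]\label{lem:major}
For $|t|\le t_0$ we have $\phi(t)=e^{-\sigma^2t^2/2}+O(M^{-77})$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:sakh} to the variables $B_{x,j}-p_j$, independently for each $x$. Put $Z_x(i)=\sum_{j\le i}(p_j+\eta_{x,j})$ and $H=\lceil M^3\rceil$. Let $\mathcal B$ be the event that $|S_x(i)-Z_x(i)|>H$ for some $x$ and $i$. Then
\[
\Pr(\mathcal B)\le r(1+T)e^{-cH}.
\]
Define $\cG_h$ by \eqref{eq:event} with $Z$ in place of $S$. Outside $\mathcal B$ we have $\cE_h\subseteq\cG_{h+2H}\subseteq\cE_{h+4H}$.

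Let $L=\lceil M^{100}\rceil$. By Lemma~\ref{lem:cost}, the numbers $\Pr(\cE_0)\le\Pr(\cE_{4H})\le\dots\le\Pr(\cE_{4LH})$ lie between $\exp(-M^{5/2})$ and $1$. So there is an $h$ with $h+4H\le4LH=O(M^{103})$ and
\[
\Pr(\cE_{h+4H})\le\exp(M^{5/2}/L)\Pr(\cE_h).
\]
Put $\cG=\cG_{h+2H}$. The symmetric difference of $\cE_h$ and $\cG$ is contained in $\mathcal B\cup(\cE_{h+4H}\setminus\cE_h)$. Using Lemma~\ref{lem:cost} once more, we find
\begin{equation}\label{eq:symdiff}
\Pr(\cE_h\mathbin{\triangle}\cG)+\Pr(\mathcal B)\le CM^{-97}\Pr(\cE_h).
\end{equation}

The variable $\Gamma=\sum_{x,j}(j-\bar\jmath)\eta_{x,j}$ is centred normal with variance $\sigma^2$. Its covariance with $Z_x(i)$ is $\sum_{j\le i}v_j(j-\bar\jmath)$. This does not depend on $x$, and it vanishes for $i=T$. All these variables are jointly Gaussian, so $\Gamma$ is independent of the collection of all differences $Z_x(i)-Z_y(i)$ and all endpoints $Z_x(T)$. In particular, $\Gamma$ is independent of $\cG$.

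Replacing $S$ by $Z$ in the definition of $Y$ gives
\[
\sum_{x,j}(j-T)\eta_{x,j}=\Gamma-(T-\bar\jmath)\sum_x\bigl(Z_x(T)-m\bigr).
\]
Hence $|Y-\Gamma|\le rT(h+3H)$ on $\cG\setminus\mathcal B$. By \eqref{eq:symdiff},
\[
\E[e^{\ii tY}\mid\cE_h]=\E[e^{\ii t\Gamma}\mid\cG]+O\bigl(M^{-97}+|t|rTM^{103}\bigr),
\]
and $\E[e^{\ii t\Gamma}\mid\cG]=e^{-\sigma^2t^2/2}$. Now apply Lemma~\ref{lem:relax}, noting that $t_0r^2TM^{103}\le M^{123}/\sqrt m=M^{-77}$.
\end{proof}

\subsection{The minor arcs}
For larger $t$ we look for a stretch of time on which one path is far from all the others. There its steps can be rearranged without affecting the order.

\begin{lemma}[minor arcs]\label{lem:minor}
For $t_0\le|t|\le\pi$ we have $|\phi(t)|\le\exp(-cM^3)$.
\end{lemma}

\begin{proof}
Fix $z\in P$, let $(s,s+\ell]$ be the interval of Lemma~\ref{lem:saddle}, and put
\[
K=\lfloor M^3/2\rfloor,\qquad g=\lfloor T/M^5\rfloor,\qquad b=\lfloor T/M^{11}\rfloor,\qquad \Delta=\sqrt m/M^4,\qquad s_u=s+ug .
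\]
The \emph{blocks} $(s_u,s_u+b]$, $1\le u\le K$, are disjoint and lie in $(s,s+\ell]$. Call block $u$ \emph{free} if $|S_z(s_u)-S_x(s_u)|>\Delta$ for all $x\ne z$.

\emph{Step 1: some block is free.} Condition on all the other paths, and on $S_z$ up to time $s_{u-1}$. The increment $S_z(s_u)-S_z(s_{u-1})$ is a sum of independent Bernoulli variables with total variance $\asymp m/M^5$. Its point masses are therefore at most $CM^{5/2}/\sqrt m$. So block $u$ fails to be free with conditional probability at most
\[
Cr\Delta M^{5/2}/\sqrt m\le CM^{-1/2}\le e^{-1}.
\]
It follows that the probability that no block is free is at most $e^{-K}$.

\emph{Step 2: the constraints inside a free block can be dropped.} Call an outcome \emph{regular} if, throughout each block $u$, each difference $S_z-S_x$ stays within $\Delta$ of its value at time $s_u$. The increments of $S_z-S_x$ are independent, centred and bounded by $1$. Their total variance over a block is $O(m/M^{11})=O(\Delta^2/M^3)$. By Bernstein's inequality and a union bound, the irregular outcomes have probability at most $2rT\exp(-cM^3)$.

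Let $\mathcal A_u$ be the event that $u$ is the first free block. Define $\cE^{(u)}$ like $\cE_0$, but without the inequalities that involve $S_z(i)$ for $s_u<i<s_u+b$. For a regular outcome in $\mathcal A_u$, each difference $S_z-S_x$ keeps its sign throughout block $u$. Such an outcome lies in $\cE_0$ if and only if it lies in $\cE^{(u)}$. Hence
\begin{equation}\label{eq:split}
\bigl|\E[e^{\ii tR}\mathbf 1_{\cE_0}]\bigr|\le\sum_{u=1}^K\bigl|\E[e^{\ii tR}\mathbf 1_{\mathcal A_u\cap\cE^{(u)}}]\bigr|+\exp(-cM^3).
\end{equation}

\emph{Step 3: exchanging steps.} Let $\rho=\min(\lfloor b/4\rfloor,\lceil1/|t|\rceil)$, so that $c\min(1,|t|b)\le|t|\rho\le\pi$. Cutting block $u$ into segments of length $2\rho$, we find at least $b/4$ disjoint pairs $\{j,j+\rho\}$ inside it. Condition on the sums $B_{z,j}+B_{z,j+\rho}$ over these pairs, and on all remaining Bernoulli variables. This determines $S_z(i)$ for $i\le s_u$ and for $i\ge s_u+b$, so it determines whether $\mathcal A_u\cap\cE^{(u)}$ occurs. The pairs remain independent.

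For one pair, let $y=p_j(1-p_{j+\rho})$ and $y'=(1-p_j)p_{j+\rho}$. Both are of order $m/T$. The modulus of the conditional characteristic function of $jB_{z,j}+(j+\rho)B_{z,j+\rho}$ has expectation
\[
1-y-y'+|y+y'e^{\ii t\rho}|\le1-c\,\frac mT\,t^2\rho^2 .
\]
Multiplying over the pairs, we see that each term of the sum in \eqref{eq:split} is at most
\[
\exp\Bigl(-c\,\frac{mb}T\min(1,t^2b^2)\Bigr)\le\exp(-cM^3),
\]
because $mb/T\asymp m/M^{11}$ and $t_0^2b^2\asymp M^{14}/m$. Finally, divide \eqref{eq:split} by $\Pr(\cE_0)\ge\exp(-M^{5/2})$ and use \eqref{eq:phi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Assume \eqref{eq:range}. By Lemmas~\ref{lem:major} and~\ref{lem:minor},
\[
\sigma^3\cI=\sigma^3\int_{-t_0}^{t_0}(1-\cos t)e^{-\sigma^2t^2/2}\,dt+O\bigl((\sigma t_0)^3M^{-77}\bigr)+O\bigl(\sigma^3e^{-cM^3}\bigr).
\]
Let $m\to\infty$. Then $t_0\to0$, and $\sigma t_0\to\infty$ by \eqref{eq:sigma}, so the main term tends to $\sqrt{\pi/2}$. The first error term is $O(M^{-43/2})$, again by \eqref{eq:sigma}. The second tends to $0$, since $\sigma$ is bounded by a power of $M$. All of this is uniform in $P$, $n$ and $k$. Hence $\cI>0$ under \eqref{eq:range}, provided $m_0$ is large enough.

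Now put $C_1=C_0m_0^2$, and let $P,m,n$ be as in the theorem. If $n\ge C_0(rm)^2$, then Theorem~\ref{thm:one} applies to $Q=P\times\ch m$. Otherwise
\[
m^2>\frac{n}{C_0r^2}\ge m_0^2r^{800}\qquad\text{and}\qquad n<C_0r^2m^2\le m^3 .
\]
Since $\kappa\ge mn/8$, condition \eqref{eq:range} then holds for every $k$ with $\kappa<k\le D/2$. The same argument applies to $Q^*\cong P^*\times\ch m$, and Lemma~\ref{lem:reduction} completes the proof.\qed

\begin{remark}
Without the factor $1-\cos t$, the same estimates give $a_k\sim q^{-k}F(q)/(\sqrt{2\pi}\,\sigma)$ as $m\to\infty$, uniformly under \eqref{eq:range}. If $D$ is even and $k=D/2$, we may take $\theta=0$. This gives
\[
\frac{a_{D/2}}{|J(P\times\ch m\times\ch n)|}\sim\sqrt{\frac{6}{\pi rmn(m+n)}} .
\]
To first order, the proportion of ideals in the middle rank thus depends on $P$ only through its size.
\end{remark}

\section{A lower bound for the threshold}\label{sec:lower}

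The polynomial form of the hypotheses in Theorems~\ref{thm:one} and~\ref{thm:main} cannot be avoided for general posets.

\begin{proposition}\label{prop:lower}
For every odd $n$ there is a poset $Q$ with $2\lceil10(n+1)^2\log(n+1)\rceil$ elements such that $J(Q\times\ch n)$ is not rank-unimodal.
\end{proposition}

\begin{proof}
Write $n=2u-1$ and $s=\lceil10(n+1)^2\log(n+1)\rceil$. Let $Q$ consist of two antichains $A$ and $B$ of size $s$, with all of $A$ below all of $B$. Since $Q$ is self-dual, unimodality would imply $a_{sn}\ge F(1)/(2sn+1)$.

For $0\le i\le n$, let $\Omega_i$ be the set of maps $f\colon Q\to\{0,\dots,n\}$ with $f\ge i$ on $A$ and $f\le i$ on $B$. The union of these sets is the set of order-reversing maps, and $|\Omega_i|=((i+1)(2u-i))^s$. In particular, $F(1)\ge(u(u+1))^s$. If $i\notin\{u-1,u\}$, then
\[
|\Omega_i|\le(u(u+1)-2)^s\le e^{-s/u^2}F(1).
\]
If $i\in\{u-1,u\}$, then the $2s$ values of a uniformly random $f\in\Omega_i$ are independent, each lies in an interval of length at most $u$, and their sum has mean $sn\mp s/2$. By Hoeffding's inequality, the sum equals $sn$ with probability at most $e^{-s/(4u^2)}$. Altogether,
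\[
\frac{a_{sn}}{F(1)}\le(n+1)e^{-s/(n+1)^2}\le(n+1)^{-9}<\frac1{2sn+1}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop:lower} shows that the exponent $2$ in Theorem~\ref{thm:one} cannot be replaced by a number below $\frac12$. Taking $m=1$, the same is true of the exponent $802$ in Theorem~\ref{thm:main}.

\begin{problem}
Determine the best exponents in Theorems~\ref{thm:one} and~\ref{thm:main}.
\end{problem}

Our proof uses the fact that moving a path by many lattice units changes its area by much less than the standard deviation. With a third long chain, the paths become the surfaces of plane partitions. For a plane partition in a cube of side $n$, the standard deviation of the volume has order $n^2$, which is also the effect of a shift by a single unit. Lemma~\ref{lem:relax} then gives no information. The first family beyond the reach of the method is the following.

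\begin{problem}
Is $J(\ch2\times\ch n\times\ch n\times\ch n)$ rank-unimodal for all large $n$?
\end{problem}

\end{document}
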